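\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Permutation invariant L\'evy functionals]
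{A Short Proof of the Reduced Chaos Expansion for Permutation Invariant L\'evy Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Baumgartner and Geiss characterized the functionals of a L\'evy process that do not change when
increments are permuted within given sets of times. The chaos kernels of these functionals are
constant in time on those sets, and the functionals are generated by the invariant part of the
first chaos. We give a short proof of this theorem in full generality, including the results on
arbitrary permutation groups and on diagonal groups from which it is derived. The proof uses no
martingale approximation, no product formula for multiple integrals, and no explicit formula for
the kernels.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $X=(X_t)_{t\in[0,1]}$ be a L\'evy process. By a theorem of It\^o \cite{ito}, every
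square-integrable functional of $X$ is an orthogonal sum
\[ F=\sum_{n=0}^\infty I_n(f_n) \]
of multiple integrals, with symmetric kernels $f_n((t_1,x_1),\ldots,(t_n,x_n))$ that depend on
times $t_j\in(0,1]$ and states $x_j\in\R$. It\^o also showed how a time shift of the process acts
on these kernels. Baumgartner and Geiss \cite{BG} replaced shifts by \emph{dyadic permutations},
which cut the path into $2^d$ pieces of equal duration and reassemble them in another order.
They obtained classes of functionals that have simple kernels and are nevertheless closed under
non-linear operations. C.~Geiss and Steinicke \cite{GS} used this for backward stochastic
differential equations.

To describe the result, let $E_1,\ldots,E_L\subseteq(0,1]$ be pairwise disjoint, non-empty unions
of dyadic intervals. Let $\cB_E$ be the $\sigma$-algebra generated by these sets and by the Borel
subsets of $(0,1]\setminus\bigcup_l E_l$. The following is part of the main theorem of \cite{BG}.
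The complete statement is Theorem \ref{thm:main} below.

\begin{ithm}[Baumgartner and Geiss]\label{thm:intro}
For a square-integrable functional $F$ of $X$ the following are equivalent:
\begin{enumerate}[\rm (a)]
\item For each $l$, $F$ is invariant under the dyadic permutations that fix all points outside $E_l$.
\item $F$ has symmetric $(\cB_E\otimes\cB(\R))^{\otimes n}$-measurable kernels $f_n$.
\item Up to null sets, $F$ is measurable with respect to the integrals $I_1(f)$ with
      $\cB_E\otimes\cB(\R)$-measurable $f$.
\end{enumerate}
These conditions hold whenever $F$ is invariant under some group of dyadic permutations for which
$E_1,\ldots,E_L$ are locally ergodic (Definition \ref{def:le}).
\end{ithm}

For example, take a dyadic time net $0=r_0<\cdots<r_L=1$ and $E_l=(r_{l-1},r_l]$. Any
square-integrable function of the increments $X_{r_l}-X_{r_{l-1}}$ satisfies (a), so its kernels
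are constant in time on the cuboids $E_{l_1}\times\cdots\times E_{l_n}$.

The purpose of this note is a simpler proof. The statements are those of \cite{BG}, and we keep
their division of the problem into three steps. No result of \cite{BG} is used. We are not aware
of another proof in the literature, so we compare each step with the original one.
\smallskip

(I) {\sc Permutations act on the kernels by a change of time.}
In \cite{BG} the action is defined on functions of finitely many increments. It is then carried
over to the jumps, to the Brownian part and to Borel compositions by separate approximation
arguments (Lemmas 2.5, 2.6, 3.4 and B.1 there). We substitute the permuted path into the
functional, so that compatibility with compositions is automatic. The change of time can then be
read off from the L\'evy--It\^o decomposition, without isolating the Brownian part. The model for
this step is \cite[Lemma 1]{ito}. Path functionals were used to compare chaos expansions by
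Steinicke \cite{steinicke}.
\smallskip

(II) {\sc Invariant kernels are constant in time on locally ergodic sets.}
The proof in \cite[Section 4]{BG} approximates by a martingale on cuboids, enlarges the
$\sigma$-algebras near the diagonal, and removes the enlargement by a lemma on intersections of
$\sigma$-algebras, which is applied twice. We keep one idea from that proof, namely to freeze all
variables but one, and apply it to the kernel itself. The frozen times form a finite set, and the
stabilizer of a finite set is still ergodic on $E_l$. The diagonal then needs no treatment.
Ergodicity of stabilizers is the measurable form of multiple transitivity, as in Vershik
\cite{vershik}.
\smallskip

(III) {\sc The invariant first chaos generates all invariant functionals.}
In \cite{BG} this is derived from the product formula of Lee and Shih \cite{LS} and an invariance
property of its contractions. Another route would be the explicit chaos expansion of exponentials;
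see \cite{LP} for Poisson processes with arbitrary intensity. We argue by orthogonality instead.
If an invariant functional is orthogonal to all functions of the invariant first chaos, then it
cannot have a lowest non-zero kernel. For this it suffices to know the top-order term of a product
of first-order integrals. That term is classical (it goes back to Wiener \cite{wiener} and is
contained in every product formula, see \cite{LS,PT}), and we compute it from independence alone
in Lemma \ref{lem:top}.
\medskip

\paragraph{\bf Outline of the paper}
Section \ref{sec:prelim} lists the standard facts that we use. Step (I) is carried out in Section
\ref{sec:perm} and gives the description of invariant functionals in Section \ref{sec:inv}.
Step (II) is Section \ref{sec:diag}, in the abstract setting of \cite{BG}. Section \ref{sec:main}
contains step (III) and the main theorem.
\medskip

\paragraph{\bf Some notation}
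We write $\lambda$ for the Lebesgue measure and $V:=(0,1]\times\R$. A subset of a Hilbert space is
\emph{total} if its linear span is dense. Identities between random variables hold almost surely.
Statements of \cite{BG} are quoted with the numbering of the arXiv text.

\section{Preliminaries on the chaos expansion}\label{sec:prelim}

Let $X$ be a real L\'evy process on $[0,1]$ with c\`adl\`ag paths and $X_0=0$, defined on a complete
probability space $(\Omega,\cF^X,\P)$. Here $\cF^X=\sigma(X)\vee\cN$, and $\cN$ is the family of
null sets. Let $N$ be the jump measure of $X$, $\nu$ its L\'evy measure, and
$\widetilde N=N-\lambda\otimes\nu$. The L\'evy--It\^o decomposition \cite[Theorem 19.2]{sato} reads
\begin{equation}\label{eq:LI}
 X_t=\gamma t+\sigma W_t+\int_{(0,t]\times\{0<|x|\le1\}}x\,\dd\widetilde N
     +\int_{(0,t]\times\{|x|>1\}}x\,\dd N ,
\end{equation}
with $\gamma\in\R$, $\sigma\ge0$ and a Brownian motion $W$ independent of $N$. Put
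$\dd\mu:=\sigma^2\dd\delta_0+x^2\dd\nu$ and $m:=\lambda\otimes\mu$. Bounded Borel subsets of $V$ have
finite $m$-measure. For a Borel set $A\subseteq V$ with $m(A)<\infty$ let
\[ M(A):=\sigma\int_{\{t:\,(t,0)\in A\}}\dd W_t+\int_A x\,\dd\widetilde N . \]
Let $L_2^n:=L_2(V^n,m^{\otimes n})$. An \emph{elementary kernel} is a function
$\cf_{B_1\times\cdots\times B_n}$ with pairwise disjoint Borel sets $B_j\subseteq V$ of finite
measure. Apart from \eqref{eq:LI} and basic measure theory, we use the following facts. The first
and the third are from \cite{ito}.

\begin{enumerate}[(F1)]
\item $M$ is additive, its values on disjoint sets are independent, $\E M(A)=0$, and
      $\E[M(A)M(B)]=m(A\cap B)$.
\item If $A$ is bounded, then $M(A)$ has moments of all orders. Indeed, it is infinitely divisible
      and its L\'evy measure has bounded support \cite[Theorem 25.3]{sato}.
\item The elementary kernels are total in $L_2^n$, and
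      \[ I_n(\cf_{B_1\times\cdots\times B_n}):=M(B_1)\cdots M(B_n) \]
      extends to a bounded linear map $I_n\colon L_2^n\to L_2(\cF^X)$. Every $F\in L_2(\cF^X)$ is
      an orthogonal sum $F=\sum_{n\ge0}I_n(f_n)$, where $I_0(f_0)=f_0=\E F$ and the symmetric
      functions $f_n\in L_2^n$ are unique up to null sets. We call them the \emph{kernels} of $F$.
\end{enumerate}

\section{Dyadic permutations of the path}\label{sec:perm}

The \emph{dyadic intervals of level} $d\ge0$ are the sets $((k-1)2^{-d},k2^{-d}]$ with
$1\le k\le2^d$. A \emph{dyadic permutation of level} $d$ is a bijection $g$ of $(0,1]$ that
translates each of them onto another one or onto itself. The dyadic permutations of all levels form
a countable group $\MM$. Each $g\in\MM$ induces the $m^{\otimes n}$-preserving bijection
\begin{equation}\label{eq:gn}
 g[n]\big((t_1,x_1),\ldots,(t_n,x_n)\big):=\big((g(t_1),x_1),\ldots,(g(t_n),x_n)\big)
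\end{equation}
of $V^n$. It commutes with permutations of the $n$ coordinates.

Write $X_{(a,b]}:=X_b-X_a$, and extend this additively to finite unions of such intervals. For
$g\in\MM$ of level $d$, the \emph{permuted path} is given by $X^g_0:=0$ and $X^g_t:=X_{g((0,t])}$.
It is c\`adl\`ag, and
\begin{equation}\label{eq:path}
 X^g_I=X_{g(I)},\qquad \Delta X^g_t=\Delta X_{g(t)}
\end{equation}
for all dyadic intervals $I$ of level at least $d$ and all $t\in(0,1]$. On each of these levels the
increments of $X^g$ are a rearrangement of the i.i.d.\ increments of $X$. By right-continuity,
$X^g$ and $X$ therefore have the same law.

Every $\cF^X$-measurable random variable can be written as $F=\Phi(X)$, where $\Phi$ is a measurable
function on the space of c\`adl\`ag paths with its cylinder $\sigma$-algebra. We define
\[ T_gF:=\Phi(X^g). \]
Since $X^g$ has the law of $X$, this does not depend on the choice of $\Phi$, and $T_g$ is a linear
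isometry of $L_2(\cF^X)$. Directly from the definition we have $T_gT_h=T_{gh}$ and
\begin{equation}\label{eq:comp}
 T_g\,\varphi(F_1,F_2,\ldots)=\varphi(T_gF_1,T_gF_2,\ldots)
 \qquad\text{for every Borel function }\varphi\colon\R^\N\to\R .
\end{equation}
The operator $T_g$ of \cite{BG} is the continuous extension of the same substitution from bounded
continuous functions of dyadic increments, so it agrees with ours on $L_2(\cF^X)$.

\begin{thm}[{\cite[Theorem 2.8]{BG}}]\label{thm:action}
For $g\in\MM$, $n\ge1$ and $f\in L_2^n$ one has $T_gI_n(f)=I_n(f\circ g^{-1}[n])$.
\end{thm}

\begin{proof}
Both sides are linear and continuous in $f$, so it suffices to check a total set. Let $g$ have level
$d$ and let $I$ be a dyadic interval of level at least $d$. For a Borel set $B\subseteq\R$ at
positive distance from $0$, the finite sum $J(I,B):=\sum_{t\in I}\Delta X_t\cf_B(\Delta X_t)$ is a
measurable function of the path. By \eqref{eq:path},
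\[ T_gX_I=X_{g(I)}\qquad\text{and}\qquad T_gJ(I,B)=J(g(I),B). \]
If $B$ is also bounded, then the definition of $M$ and \eqref{eq:LI} give
\begin{align*}
 M(I\times B)&=J(I,B)-\lambda(I)\int_Bx\,\dd\nu(x),\\
 M(I\times[-1,1])&=X_I-J(I,\R\setminus[-1,1])-\gamma\lambda(I).
\end{align*}
As $\lambda(g(I))=\lambda(I)$, the assertion holds for the functions $\cf_{I\times B}$ and
$\cf_{I\times[-1,1]}$. They are total in $L_2^1$. Indeed, the $\cf_I$ are total in $L_2(\lambda)$,
and an element of $L_2(\mu)$ orthogonal to all the $\cf_B$ is concentrated at $0$, so it vanishes if
it is also orthogonal to $\cf_{[-1,1]}$.

This settles $n=1$. In particular, $T_gM(A)=M(g[1](A))$ whenever $m(A)<\infty$. Since $T_g$
preserves products by \eqref{eq:comp} and $g[1]$ preserves disjointness, the assertion follows for
all elementary kernels.
\end{proof}

\section{Invariant functionals and their kernels}\label{sec:inv}

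Let $\GG$ be a subgroup of $\MM$ and $\GG[n]:=\{g[n]:g\in\GG\}$.

\begin{defin}
\begin{enumerate}
\item $F\in L_2(\cF^X)$ is \emph{$\GG$-invariant} if $T_gF=F$ for all $g\in\GG$.
\item $f\in L_2^n$ is \emph{$\GG[n]$-invariant} if $f\circ g[n]=f$ a.e.\ for all $g\in\GG$.
\item $\cH_\GG$ is the $\sigma$-algebra generated by $\cN$ and all $I_n(f)$ with $n\ge1$ and $f$
      symmetric and $\GG[n]$-invariant.
\item $\cI(\GG[n])$ is the $\sigma$-algebra of Borel sets in $V^n$ that are unions of
      $\GG[n]$-orbits.
\end{enumerate}
\end{defin}

A Borel function is $\cI(\GG[n])$-measurable exactly when it is constant on every orbit.

\begin{thm}[{\cite[Theorem 3.2]{BG}}]\label{thm:inv}
For $F\in L_2(\cF^X)$ the following are equivalent:
\begin{enumerate}[\rm (1)]
\item $F$ is $\GG$-invariant.
\item $F$ is $\cH_\GG$-measurable.
\item The kernels $f_n$ of $F$ are $\GG[n]$-invariant.
\item The kernels $f_n$ of $F$ have symmetric $\cI(\GG[n])$-measurable versions.
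\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Longleftrightarrow$ (3) By Theorem \ref{thm:action}, the kernels of $T_gF$ are
$f_n\circ g^{-1}[n]$, and kernels are unique.

(3) $\Longrightarrow$ (4) Let $Q$ be the set of points on whose orbit $f_n$ is constant. It is
symmetric and a union of orbits. Since $\GG$ is countable, $Q$ is Borel and its complement is null.
Take $f_n\cf_Q$.

(4) $\Longrightarrow$ (2) Every term of the chaos expansion is $\cH_\GG$-measurable.

(2) $\Longrightarrow$ (1) We can write $F=\varphi(F_1,F_2,\ldots)$ with a Borel function $\varphi$ and
countably many of the integrals that generate $\cH_\GG$. Each $F_k$ is $\GG$-invariant by Theorem
\ref{thm:action}, and hence so is $F$ by \eqref{eq:comp}.
\end{proof}

\section{Diagonal groups and stabilizers}\label{sec:diag}

In this section $(T,\cT,\tau)$ is a probability space with a refining sequence $(\Pi_N)_{N\ge0}$ of
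finite measurable partitions. We assume that all cells have positive measure and that
\[ \varepsilon_N:=\max_{C\in\Pi_N}\tau(C)\longrightarrow0 . \]
Let $\GG$ be a group of bi-measurable bijections of $T$. For $A\subseteq T$ let $\GG_A$ be the
subgroup of those elements that fix every point outside $A$.

\begin{defin}[{\cite[Definition 4.1]{BG}}]\label{def:le}
\begin{enumerate}
\item A non-empty set $E\subseteq T$ is \emph{finite locally ergodic} for $\GG$ if, for all large
      $N$, it is a union of cells of $\Pi_N$ and the following holds. Whenever $A\subseteq E$ is the
      union of two distinct cells of $\Pi_N$, every $\GG_A$-invariant measurable subset of $A$ has
      measure $0$ or $\tau(A)$.
\item A set is \emph{locally ergodic} for $\GG$ if it is the union of an increasing sequence of
      finite locally ergodic sets.
\end{enumerate}
\end{defin}

In \cite{BG} the zero-one condition is required for some subgroup of $\GG_A$. This is equivalent,
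because a larger group has fewer invariant sets. For the same reason, local ergodicity passes to
larger groups.

\begin{lemma}\label{lem:stab}
Let $E$ be locally ergodic for $\GG$ and let $S\subseteq T$ be finite. Let $u\colon T\to\R$ be
measurable with $u\circ g=u$ for all $g\in\GG$ that fix $S$ pointwise. Then $u$ is a.e.\ constant
on $E$.
\end{lemma}

\begin{proof}
Being a.e.\ constant passes to increasing unions, so we may assume that $E$ is finite locally
ergodic. For large $N$, let $U_N$ be the union of the cells of $\Pi_N$ that lie in $E$ and miss $S$.
These sets increase, and $\tau(E\setminus U_N)\le|S|\,\varepsilon_N\to0$. In particular, $U_N$
eventually contains at least two cells. If $A$ is the union of any two of them, then $\GG_A$ fixes
$S$ pointwise. The sets $A\cap\{u\le c\}$ are therefore $\GG_A$-invariant, so $u$ is a.e.\ constant
on $A$. As all cells have positive measure, $u$ is a.e.\ constant on $U_N$. Let $N\to\infty$.
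\end{proof}

Now let $(R,\cR,\rho)$ be a $\sigma$-finite measure space. The group $\GG[n]$ acts on
$(T\times R)^n$ by \eqref{eq:gn}. As before, $\cI(\GG[n])$ consists of the measurable unions of
orbits. We write $\cN_n$ for the measurable $(\tau\otimes\rho)^{\otimes n}$-null sets.

\begin{thm}[{\cite[Theorem 4.3]{BG}}]\label{thm:diag}
Let $E_1,\ldots,E_L$ be pairwise disjoint and locally ergodic for $\GG$. Let $\cT_E$ be generated by
these sets and the measurable subsets of $T\setminus\bigcup_lE_l$. Then, for all $n\ge1$,
\[ \cI(\GG[n])\subseteq(\cT_E\otimes\cR)^{\otimes n}\vee\cN_n . \]
\end{thm}

\begin{proof}
For bounded measurable $u$ on $T$, let $Pu$ equal $\tau(E_l)^{-1}\int_{E_l}u\,\dd\tau$ on $E_l$ and
equal $u$ outside $\bigcup_lE_l$. Then $Pu$ is $\cT_E$-measurable. For bounded measurable $f$ on
$(T\times R)^n$, let $P_jf$ be obtained by applying $P$ in the variable $t_j$. By Fubini's theorem,
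$P_j$ preserves equality a.e. The function $P_1\cdots P_nf$ is
$(\cT_E\otimes\cR)^{\otimes n}$-measurable: this is clear for products of functions of one variable,
and follows in general from the monotone class theorem.

Let $f=\cf_B$ with $B\in\cI(\GG[n])$. Freeze all variables except $t_j$, and put
$S:=\{t_i:i\ne j\}$. If $g$ fixes $S$ pointwise, then $g[n]$ changes only the variable $t_j$. So
Lemma \ref{lem:stab} applies to $f$ as a function of $t_j$, and this function is a.e.\ constant on
each $E_l$. By Fubini's theorem, $P_jf=f$ a.e. As $j$ was arbitrary, $f=P_1\cdots P_nf$ a.e.
\end{proof}

\section{The reduced chaos expansion}\label{sec:main}

We apply Section \ref{sec:diag} with $(T,\tau)=((0,1],\lambda)$, with $\Pi_N$ the dyadic intervals of
level $N$, and with $(R,\rho)=(\R,\mu)$. Let $E_1,\ldots,E_L$ be pairwise disjoint, non-empty unions
of dyadic intervals. The $\sigma$-algebra $\cT_E$ is now the $\cB_E$ of the introduction. We put
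\[ \cC:=\cB_E\otimes\cB(\R),\qquad
   \cA_E:=\sigma\big(I_1(f): f\in L_2^1\text{ is $\cC$-measurable}\big)\vee\cN, \]
and let $\HH$ be the group generated by $\MM_{E_1},\ldots,\MM_{E_L}$.

\begin{lemma}[{cf.\ \cite[Lemma 5.1]{BG}}]\label{lem:erg}
Each $E_l$ is locally ergodic for $\HH$.
\end{lemma}

\begin{proof}
The set $E_l$ is an increasing union of finite unions of dyadic intervals. So it suffices to
consider a union $A\subseteq E_l$ of two dyadic intervals of level $N$ and a Borel set
$B\subseteq A$ that is invariant under $\MM_A\subseteq\HH$. Any two dyadic intervals in $A$ of the
same level $d\ge N$ are exchanged by an element of $\MM_A$. With $c:=\lambda(B)/\lambda(A)$ we
thus have $\lambda(B\cap I)=c\lambda(I)$ for all such intervals $I$, and hence for all Borel sets
$I\subseteq A$. The choice $I=B$ gives $c\in\{0,1\}$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.3]{BG}}]\label{thm:main}
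Let $\GG$ be a subgroup of $\MM$ for which $E_1,\ldots,E_L$ are locally ergodic. For
$F\in L_2(\cF^X)$ consider the following statements:
\begin{enumerate}[\rm (1)]
\item $F$ is $\GG$-invariant.
\item $F$ has symmetric kernels $f_n$ that are $\GG[n]$-invariant and
      $\cC^{\otimes n}\vee\cN_n$-measurable.
\item $F$ has symmetric $\cC^{\otimes n}$-measurable kernels $f_n$.
\item $F$ is $\HH$-invariant.
\item $F$ is $\cA_E$-measurable.
\end{enumerate}
Then
$(1)\Longleftrightarrow(2)\Longrightarrow(3)\Longleftrightarrow(4)\Longleftrightarrow(5)$.
If $\GG=\HH$, all five statements are equivalent.
\end{thm}

By Lemma \ref{lem:erg} the choice $\GG=\HH$ is always allowed, so Theorem \ref{thm:intro} follows.
For the implication (4) $\Longrightarrow$ (5) we need the top-order term of a product of values
of $M$.

\begin{lemma}\label{lem:top}
Let $A_1,\ldots,A_n\subseteq V$ be bounded Borel sets, not necessarily disjoint, and let
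$Z:=M(A_1)\cdots M(A_n)$. Then $Z\in L_2(\cF^X)$, and for $k\ge n$ and $f\in L_2^k$,
\[ \E[I_k(f)Z]=
   \begin{cases}
   \displaystyle\sum_\pi\int_{A_{\pi(1)}\times\cdots\times A_{\pi(n)}}f\,\dd m^{\otimes n}
      &\text{if }k=n,\\[3mm]
   0  &\text{if }k>n,
   \end{cases} \]
where $\pi$ runs through the permutations of $\{1,\ldots,n\}$.
\end{lemma}

\begin{proof}
By (F2), products of values of $M$ on bounded sets are square-integrable. Both sides of the formula
are thus linear and continuous in $f$, and we may take an elementary kernel
$f=\cf_{B_1\times\cdots\times B_k}$. Put $B_0:=V\setminus(B_1\cup\cdots\cup B_k)$. Inserting
$M(A_i)=\sum_{j=0}^kM(A_i\cap B_j)$ gives
\[ \E[I_k(f)Z]=\sum_{j_1,\ldots,j_n=0}^k
   \E\Big[M(B_1)\cdots M(B_k)\prod_{i=1}^nM(A_i\cap B_{j_i})\Big]. \]
Suppose that some $j\in\{1,\ldots,k\}$ does not occur among $j_1,\ldots,j_n$. Then the centered
factor $M(B_j)$ is independent of the product of all the other factors, and the term vanishes.
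If $k>n$, this applies to every term. If $k=n$, there remain the terms in which $(j_1,\ldots,j_n)$
is a permutation of $(1,\ldots,n)$. By (F1) such a term equals $\prod_im(A_i\cap B_{j_i})$, and the
sum of these products is the stated expression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) $\Longleftrightarrow$ (2) Theorem \ref{thm:inv} shows that (2) implies (1). Conversely, under (1)
it provides symmetric $\cI(\GG[n])$-measurable kernels, and these are
$\cC^{\otimes n}\vee\cN_n$-measurable by Theorem \ref{thm:diag}.

(2) $\Longrightarrow$ (3) Take a $\cC^{\otimes n}$-measurable version of $f_n$ and symmetrize it.

(4) $\Longrightarrow$ (3) By Lemma \ref{lem:erg}, this is (1) $\Longrightarrow$ (3) for the group
$\HH$.

(3) $\Longrightarrow$ (4) and (5) $\Longrightarrow$ (4) An element of $\HH$ maps each $E_l$ onto
itself and fixes all other points. Hence $\cC^{\otimes n}\subseteq\cI(\HH[n])$ for all $n$, and in
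particular $\cA_E\subseteq\cH_\HH$. Both implications now follow from Theorem \ref{thm:inv}.

(4) $\Longrightarrow$ (5) Let $G:=F-\E(F\,|\,\cA_E)$. By (5) $\Longrightarrow$ (4), the conditional
expectation is $\HH$-invariant, and therefore so is $G$. By (4) $\Longrightarrow$ (3), $G$ has
symmetric $\cC^{\otimes n}$-measurable kernels $h_n$. We show by induction that they all vanish.

We have $h_0=\E G=0$. Suppose that $h_0,\ldots,h_{n-1}$ vanish, and let $A_1,\ldots,A_n\in\cC$ be
bounded. The product $Z=M(A_1)\cdots M(A_n)$ is square-integrable and $\cA_E$-measurable, so it is
orthogonal to $G$. Lemma \ref{lem:top} and the symmetry of $h_n$ give
\[ 0=\E[GZ]=\sum_{k\ge n}\E[I_k(h_k)Z]
    =n!\int_{A_1\times\cdots\times A_n}h_n\,\dd m^{\otimes n}. \]
For each $K>0$ the function $h_n$ is integrable on $((0,1]\times[-K,K])^n$. The rectangles
$A_1\times\cdots\times A_n$ inside this set form a $\pi$-system that contains the set and generates
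the trace of $\cC^{\otimes n}$ on it. Since $h_n$ is $\cC^{\otimes n}$-measurable, $h_n=0$ a.e.
Thus $G=0$, which is (5).

Finally, for $\GG=\HH$ the statements (1) and (4) coincide.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Local ergodicity for $\GG$ enters only through Lemma \ref{lem:stab}. In Theorems
      \ref{thm:diag} and \ref{thm:main} it is therefore enough to assume that each $E_l$ has
      positive measure and satisfies the conclusion of that lemma.
\item The induction uses only that $G$ is $\HH$-invariant and orthogonal to the constants and to the
      products $Z$. Hence the polynomials in the variables $M(A)$, with $A\in\cC$ bounded, are
      dense in the space of $\HH$-invariant functionals.
\end{enumerate}
\end{rem}

\end{document}
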